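\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prpstn}[thrm]{Proposition}
\newtheorem{lmm}[thrm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmrks}[thrm]{Remarks}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\tU}{\widetilde U}
\begin{document}

\title{A Short Justification of Long-Wave Models over Uneven Bottoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chazel's approximation theorem for long water waves over an uneven bottom, in both of his topographic regimes, together with the elliptic theorem on which it rests. The elliptic estimate is a single application of the Lax--Milgram lemma. The consistency of all the model systems follows from one operator identity. One energy inequality then gives existence, uniqueness and convergence. The necessary corrections to the printed statements are identified.

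\medskip\noindent\textsc{R\'esum\'e.}
Nous donnons une preuve courte du th\'eor\`eme d'approximation de Chazel pour les ondes longues sur fond variable, dans ses deux r\'egimes topographiques, en pr\'ecisant les corrections \`a apporter aux \'enonc\'es.
\end{abstract}
\maketitle

\section*{Introduction}

\subsection*{Generalities}

Long gravity waves of small amplitude are commonly described by Boussinesq systems, which for variable depth go back to Peregrine (\cite{Pe}, 1967). Over a flat bottom, Bona, Chen and Saut (\cite{BCS}, 2002) arranged these systems in a family, and Bona, Colin and Lannes (\cite{BCL}, 2005) introduced symmetric versions and proved error estimates. Chazel (\cite{Ch}, 2007) extended this to bottoms of small and of large amplitude. His main theorem, stated once for each regime, says that the symmetric systems approximate any bounded family of water waves. It rests on an elliptic theorem for the Dirichlet--Neumann operator. Bounded families were constructed on long time intervals by Alvarez-Samaniego and Lannes (\cite{ASL}, 2008), and systematic accounts are due to Lannes (\cite{La}, 2013) and Duch\^ene (\cite{Du}, 2022). Li, Saut and Xu (\cite{LSX}, 2025) corrected the large-amplitude systems and studied their Cauchy problem.

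We prove the three theorems of \cite{Ch} without using any of its intermediate results. The simplifications are the following.
\begin{itemize}
\item Elliptic regularity is usually obtained by commuting derivatives or regularized multipliers with the equation, and then inducting on the order \cite{Ch,ASL,La}. We instead apply the Lax--Milgram lemma once, in a scalar product for which the problem is coercive at high regularity.
\item One quadratic corrector, common to both regimes, replaces the two quartic expansions of \cite{Ch}.
\item One operator identity replaces the chain of intermediate systems.
\item We solve directly for the error, so no separate well-posedness theorem for the models is needed.
\end{itemize}
Several ingredients are borrowed. Putting small weights on derivatives is a standard device. Taking the trace of the vertical flux is as in Alazard, Burq and Zuily \cite{ABZ}, and saving a corrector by integrating over the depth is as in \cite[Ch.~3]{La}. Solving for the error is customary in modulation theory \cite{KSM}, and low-frequency truncation is customary in long-wave limits (see \cite{HJ}). The changes of unknown come from \cite{BCL,Ch}, and the energy of Section~3 is essentially that of \cite{LSX}.

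The approximation theorem cannot hold exactly as printed in the arXiv version of \cite{Ch}, to which we refer throughout. We prove it with the error $C\e^2(1+t)$ in place of $C\e^2t$, and with $H^{s+5}$ bounds in place of $H^{s+3}$ bounds. For large bottoms, the systems and their symmetry condition must also be corrected. The reasons are given in Remarks \ref{rem2} and \ref{rem3}.

\subsection*{Formulation of the problem}

Let $X\in\R^d$, $d=1,2$, and $0<\e<1$. The operators $\nabla$ and $\Delta$ act on $X$. The fluid occupies $-h_b<y<\e\eta$, where $h_b=1-\beta b(X)$. Its potential satisfies
\[
\e\Delta\phi+\partial_y^2\phi=0,\qquad \phi|_{y=\e\eta}=\psi,\qquad
(\partial_y\phi+\e\nabla h_b\cdot\nabla\phi)|_{y=-h_b}=0 .
\]
With $V=\nabla\psi$ and $Z=\partial_y\phi|_{y=\e\eta}$, the water waves equations are
\[
(S_0)\quad\left\{\begin{array}{l}
\partial_t\psi-\e Z\partial_t\eta+\frac\e2|V-\e Z\nabla\eta|^2+\frac12Z^2+\eta=0,\\[3pt]
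\partial_t\eta+\e\nabla\eta\cdot(V-\e Z\nabla\eta)=Z/\e .
\end{array}\right.
\]
To treat both regimes together, we write the depth as $H=h_b+\e\eta=h+\e\zeta$, with
\[
(h,\zeta)=(1,\eta-b)\ \text{ if }\beta=\e,\qquad (h,\zeta)=(1-b,\eta)\ \text{ if }\beta=1 .
\]
Fix a real number $s\ge d/2+1$. Our standing hypothesis is:
\begin{quote}
(H) The family $(\psi,\eta)$ solves $(S_0)$ on $[0,t_\e]$. Uniformly in $\e$, the pair $(V,\eta)$ is bounded in $W^{1,\infty}([0,t_\e];H^{s+5})$, every derivative of $b$ (including $b$ itself) is bounded, and $H,h\ge h_{min}>0$.
\end{quote}
Let $\Lambda=(1-\Delta)^{1/2}$, and let $|\cdot|_m$ and $(\cdot,\cdot)_m$ be the norm and scalar product of $H^m(\R^d)$. We write $O_m(\e^j)$ for a function whose $H^m$ norm is at most $C\e^j$ on $[0,t_\e]$. Constants never depend on $\e$.

Besides the usual Sobolev product rules, we use the commutator estimate
\begin{equation}\label{com}
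|[\Lambda^m,f]g|_0\le C\nu(f)\,|g|_{m-1}.
\end{equation}
It holds for $|m|\le s+2$ with $\nu(f)=|\nabla f|_{W^{N,\infty}}$ and $N=N(s,d)$ large, by the pseudo-differential calculus \cite{Ta}. It also holds for $0\le m\le s+2$ with $\nu(f)=|f|_{s+2}$ \cite[Lemma A2]{Ka}. For a symmetric matrix $S$ and $0\le m\le s+2$, integration by parts then gives
\begin{equation}\label{sym}
|(S\partial_jE,E)_m|\le C\nu(S)\,|E|_m^2 .
\end{equation}
We set $\ell=|\nabla h|_{W^{N,\infty}}$, so that $\ell=0$ when $\beta=\e$. All the proofs also apply on the torus.

\subsection*{Organization of the paper}

Section~1 contains the elliptic theorem and the consistency of the models, for both regimes. Section~2 proves the approximation theorem for $\beta=\e$. Section~3 treats $\beta=1$, where only the energy inequality needs a new proof.

\section{Approximation of the Dirichlet--Neumann operator}

\subsection{Elliptic equations on a strip}

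In this subsection $\eta$ and $B$ are arbitrary functions with $\delta:=\eta+h_0-B\ge h_{min}$. Let $P=\mathrm{diag}(p_1,\dots,p_{d+1})$ be constant, with $0<p_i\le\gamma p_{d+1}$. Let $u$ be the variational solution of $\nabla_{X,y}\cdot P\nabla_{X,y}u=0$ in $\{-h_0+B<y<\eta\}$ that equals $f$ on the top and has zero conormal derivative on the bottom. Set $Z(\eta,B)f=\partial_yu|_{y=\eta}$.

The substitution $y=\delta z+\eta$ turns $u$ into a function $\underline u$ on the strip $\cS=\R^d\times(-1,0)$. By the chain rule, it turns $\delta\,\nabla_{X,y}\cdot P\nabla_{X,y}$ into $\nabla_{X,z}\cdot\underline P\nabla_{X,z}$, where
\[
\underline P=\sqrt P A\sqrt P,\qquad A=\delta^{-1}M^TM,\qquad
M=\begin{pmatrix}\delta I_d&-\big(\sqrt{p_i/p_{d+1}}\;\partial_iy\big)_{i\le d}\\0&1\end{pmatrix}.
\]
Let $\|\cdot\|_n$ be the norm of $H^{n,0}=L^2((-1,0);H^n(\R^d))$. The theorem of \cite[\S1]{Ch} is part (b) below, with $n=k+1$.

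\begin{thrm}\label{ell}
Let $n\in\mathbb N$ and $\eta,B\in W^{n+1,\infty}$. Let $u_{app}$ satisfy, with $\varphi:=u_{app}-\underline u\in H^1(\cS)$,
\[
-\nabla_{X,z}\cdot\underline P\nabla_{X,z}u_{app}=\e^pR,\quad u_{app}|_{z=0}=f,\quad
e_z\cdot\underline P\nabla_{X,z}u_{app}|_{z=-1}=\e^pr .
\]
Put $\Theta=\e^p\,p_{d+1}^{-1}(\|R\|_n+|r|_n)$. Then
\begin{itemize}
\item[(a)] $\|\varphi\|_n+\|\partial_z\varphi\|_n\le C\Theta$;
\item[(b)] $\big|Z(\eta,B)f-\delta^{-1}\partial_zu_{app}|_{z=0}\big|_{n-1/2}\le C\Theta$, if $n\ge1$.
\end{itemize}
The constant depends only on $n,d,\gamma,h_0,h_{min}$ and a bound for $\eta,B$ in $W^{n+1,\infty}$.
\end{thrm}

\begin{proof}
Divide the equations by $p_{d+1}$ and absorb $\e^p$ into $R$ and $r$. We may thus take $p_{d+1}=1$ and drop $\e^p$. Put $D=\sqrt P\,\nabla_{X,z}$. Since $M$ and $M^{-1}$ are bounded, $A\ge c_0>0$. The horizontal derivatives of $A$ of order at most $n$ are bounded.

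For $0<\kappa\le1$, give $H^{n,0}$ the scalar product
\[
\langle F,G\rangle=\sum_{|\alpha|\le n}\kappa^{2|\alpha|}\int_{\cS}\partial_X^\alpha F\cdot\partial_X^\alpha G ,
\]
and define $\langle\cdot,\cdot\rangle$ likewise on $H^n(\R^d)$. By Leibniz' rule, $\partial_X^\alpha(AF)-A\partial_X^\alpha F$ involves fewer than $|\alpha|$ derivatives of $F$, so it carries a spare factor $\kappa$. Hence
\[
\langle AF,F\rangle\ge(c_0-C\kappa)\langle F,F\rangle .
\]
Fix $\kappa$ with $C\kappa\le c_0/2$. On the space $\{v:\ Dv\in H^{n,0},\ v|_{z=0}=0\}$, with norm $\langle Dv,Dv\rangle^{1/2}$, we have $\sup_z|v(\cdot,z)|_n\le\|\partial_zv\|_n$. The Lax--Milgram lemma therefore gives $\varphi'$ in this space with $\|D\varphi'\|_n\le C\Theta$ and
\[
\langle AD\varphi',Dv\rangle=\langle R,v\rangle-\langle r,v|_{z=-1}\rangle\qquad\text{for all }v .
\]
Now $\langle F,G\rangle=(F,LG)_{L^2}$ for a Fourier multiplier $L$ in $X$ whose symbol is comparable to $(1+|\xi|^2)^n$. Take $v=L^{-1}w$, where $w\in H^1(\cS)$ vanishes at $z=0$. The identity becomes the ordinary weak formulation of the problem solved by $\varphi$. Hence $\varphi'=\varphi$, and (a) follows.

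For (b), consider the flux $g=e_z\cdot AD\varphi$. The equation reads
\[
\partial_zg=-R-\sum_{i\le d}\sqrt{p_i}\,\partial_i(AD\varphi)_i .
\]
So $\|g\|_n+\|\partial_zg\|_{n-1}\le C\Theta$, and
\[
|g(\cdot,0)|_{n-1/2}^2=\int_{-1}^0\partial_z\big((1+z)|g|^2_{n-1/2}\big)\,dz
\le\|g\|_n^2+2\|g\|_n\|\partial_zg\|_{n-1}\le C\Theta^2 .
\]
At $z=0$ we have $\nabla\varphi=0$, so $g=\big(1+\sum_{i\le d}p_i(\partial_i\eta)^2\big)\,\delta^{-1}\partial_z\varphi$ there. The inverse of the first factor is bounded in $W^{n,\infty}$, hence multiplies $H^{n-1/2}$. Since $Z(\eta,B)f=\delta^{-1}\partial_z\underline u|_{z=0}$, this proves (b).
\end{proof}

\begin{rmrks}\label{rem1}
The statement in \cite{Ch} has $p_{d+1}^{-1/2}$ in $\Theta$. The scaling $(P,R,r)\mapsto\lambda(P,R,r)$ forces $p_{d+1}^{-1}$, which is also what the proof there gives. In the application, $p_{d+1}=1$.

Since $\varphi$ is linear in $(R,r)$, interpolation extends (a) to real $n\ge0$, provided $\eta,B\in W^{\lceil n\rceil+1,\infty}$.
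\end{rmrks}

\subsection{Application: a Boussinesq-like model}

Set
\[
c=\sqrt h+\frac{\e\zeta}{2\sqrt h},\qquad U=(W,\eta)=(cV,\eta),\qquad
\cT V=\frac{h^2}2\nabla\nabla\cdot(hV)-\frac{h^3}6\nabla\nabla\cdot V .
\]
Define $\cL U=\big(\sqrt h\nabla\eta,\ \nabla\cdot(\sqrt hW)\big)$, $\ \cD_0U=\big(0,\ \nabla\cdot\cT(W/\sqrt h)\big)$, and
\[
\cN(U)=\Big(\frac1{2\sqrt h}\Big[\zeta\nabla\eta+\tfrac12\nabla|W|^2+(W\cdot\nabla)W+W\nabla\cdot W-\frac{|W|^2}{2h}\nabla h\Big],\ \nabla\cdot\frac{\zeta W}{2\sqrt h}\Big).
\]

\begin{prpstn}\label{bouss}
Under {\rm(H)}, $\ \partial_tU+\cL U+\e\cN(U)+\e\cD_0U=O_s(\e^2)$.
\end{prpstn}

\begin{proof}
The second equation of $(S_0)$ gives $(1+\e^3|\nabla\eta|^2)Z=\e(\partial_t\eta+\e V\cdot\nabla\eta)$. By (H), $Z=O_{s+1}(\e)$, and the first equation yields
\begin{equation}\label{b1}
\partial_tV+\nabla\eta+\tfrac\e2\nabla|V|^2=\tfrac12\nabla\big((1+\e^3|\nabla\eta|^2)Z^2\big)=O_s(\e^2).
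\end{equation}
Integrating the Laplace equation over the depth turns the second equation into
\[
\partial_t\eta+\nabla\cdot\int_{-h_b}^{\e\eta}\nabla\phi\,dy=0 .
\]
To evaluate the integral, put
\[
\chi(X,y)=-\tfrac{y^2}2\nabla\cdot V-y\,\nabla\cdot(h_bV),\qquad \phi_1=\chi-\chi|_{y=\e\eta}.
\]
Then $\partial_y^2\phi_1=-\Delta\psi$, and $\partial_y\phi_1=-\nabla h_b\cdot\nabla\psi$ on the bottom. So $\psi+\e\phi_1$ equals $\psi$ on the surface, and it solves the problem for $\phi$ up to $\e^2\Delta\phi_1$ inside and $\e^2\nabla h_b\cdot\nabla\phi_1$ on the bottom. These residuals involve at most three derivatives of $(V,\eta)$.

Apply Theorem \ref{ell}(a) with $P=\mathrm{diag}(\e I_d,1)$ and $n=s+2$. This is allowed by Remarks \ref{rem1}, because $H^{s+5}\subset W^{\lceil s\rceil+3,\infty}$. The pull-back $\varphi$ of $\psi+\e\phi_1-\phi$ then satisfies $\|\varphi\|_{s+2}+\|\partial_z\varphi\|_{s+2}\le C\e^2$, whence
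\[
\int_{-h_b}^{\e\eta}\nabla(\psi+\e\phi_1-\phi)\,dy=\int_{-1}^0(H\nabla\varphi-\partial_z\varphi\,\nabla y)\,dz=O_{s+1}(\e^2).
\]
Replacing $\e\eta$ by $0$ and $h_b$ by $h$ gives $\int_{-h_b}^{\e\eta}\nabla\phi_1\,dy=\cT V+O_{s+1}(\e)$. Therefore
\begin{equation}\label{b2}
\partial_t\eta+\nabla\cdot(HV+\e\cT V)=O_s(\e^2).
\end{equation}

We now pass to $W$. Since $HV=cW+O_{s+1}(\e^2)$ and $V=W/\sqrt h+O_{s+3}(\e)$, equation \eqref{b2} is the second component of the claim. For the first component, \eqref{b1} and \eqref{b2} give
\[
\partial_tW+c\nabla\eta+\frac\e{2\sqrt h}\Big[h\nabla|V|^2+V\nabla\cdot(hV)\Big]=O_s(\e^2).
\]
As $V$ is a gradient, $\nabla|V|^2=\frac12\nabla|V|^2+(V\cdot\nabla)V$. Make this substitution, then replace $V$ by $W/\sqrt h$ in the bracket. The two terms $\pm(W\cdot\nabla h)W/2h$ cancel, and the claim follows.
\end{proof}

\subsection{A class of equivalent systems}

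Let $\cK=\mathrm{diag}(K,0)$ and $\cP=\mathrm{diag}(P_1,P_2)$ be any second-order differential operators in $X$ whose coefficients and their derivatives are bounded. The operator $K$ encodes the level at which the velocity is measured, and $\cP$ encodes the BBM trick. Consider the system
\begin{equation}\label{model}
(1-\e\cP)\partial_tU+\cL U+\e\cN(U)+\e\cD U=0,\qquad \cD=\cD_0+\cL\cK-(\cK+\cP)\cL .
\end{equation}
Let $J$ be the Fourier projector onto $\{\e(1+|\xi|^2)\le1\}$, so that
\begin{equation}\label{J}
\e|Jf|_{m+2}\le|f|_m,\qquad |(1-J)f|_m\le\e|f|_{m+2}.
\end{equation}

\begin{prpstn}\label{cons}
Under {\rm(H)}, $\tU=J(1-\e\cK)U$ is bounded in $W^{1,\infty}([0,t_\e];H^{s+5})$, and
\begin{itemize}
\item[(i)] $(1-\e\cK)U-\tU$ is $O_{s+1}(\e^2)$ and $O_{s+3}(\e)$;
\item[(ii)] $U-(1+\e\cK)\tU=O_{s+1}(\e^2)$;
\item[(iii)] $\tU$ solves \eqref{model} with a residual $R$ that is $O_s(\e^2)$ and $O_{s+2}(\e)$.
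\end{itemize}
\end{prpstn}

\begin{proof}
The bound on $\tU$ and (i) follow from \eqref{J}. In particular $U-\tU=O_{s+3}(\e)$. Adding $\e\cK(U-\tU)$ to the quantity in (i) gives (ii). The same estimates hold for the time derivatives.

In Proposition \ref{bouss}, use (ii) in the first two terms, and replace $U$ by $\tU$ in the last two. With
\[
G=\partial_t\tU+\cL\tU,\qquad Y=\cK\partial_t\tU+(\cL\cK+\cD_0)\tU+\cN(\tU),
\]
we obtain $G+\e Y=O_s(\e^2)$. Moreover $G=O_{s+4}(1)$ and $Y=O_{s+2}(1)$. By \eqref{J},
\[
G=J(G+\e Y)-\e JY+(1-J)G=O_{s+2}(\e).
\]
The definition of $\cD$ says exactly that $R=G+\e Y-\e(\cK+\cP)G$. Both bounds in (iii) follow.
\end{proof}

\section{The regime of small topography variations}

\subsection{The symmetric systems}

Here $\beta=\e$, so $h=1$ and $\cT=\frac13\nabla\nabla\cdot$. For $\theta\in[0,1]$ and $\lambda,\mu\in\R$, take
\[
K=-\tfrac{1-\theta^2}2\Delta,\qquad P_1=a_2\Delta,\qquad P_2=a_4\Delta,
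\]
with $a_2=(1-\mu)\frac{1-\theta^2}2$ and $a_4=(1-\lambda)(\frac{\theta^2}2-\frac16)$. Then
\[
\cD U=(a_1\Delta\nabla\eta,\ a_3\Delta\nabla\cdot W),\qquad a_1=\mu\tfrac{1-\theta^2}2,\quad a_3=\lambda\big(\tfrac{\theta^2}2-\tfrac16\big),
\]
and \eqref{model} is the system $T^1_{\theta,\lambda,\mu}$ of \cite{Ch}. It belongs to the symmetric class $\Sigma$ when $a_1=a_3$ and $a_2,a_4\ge0$, which we now assume.

Suppose that $U_*$ solves \eqref{model} with residual $R$. Then $U_*+E$ is an exact solution if and only if
\begin{equation}\label{err}
(1-\e\cP)\partial_tE+(\cL+\e\cD)E+\e Q=-R,\qquad Q=\cN(U_*+E)-\cN(U_*).
\end{equation}
We write $\ell$ in the next statement, although it vanishes here, so that the statement can be reused in Section~3.

\begin{lmm}\label{energy}
The operator $1-\e\cP$ is coercive on $L^2$. For $0\le m\le s+2$ there is a norm $e_m$, with $|E|_m\le e_m\le C|E|_{m+1}$, such that solutions of \eqref{err} obey the a priori estimates
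\[
\frac d{dt}e_m^2\le C_\rho\big((\e+\ell)e_m+|R|_m\big)e_m,\qquad |\partial_tE|_{m-3}\le C_\rho(e_m+|R|_m),
\]
as long as $|U_*|_{m+1}+|U_*|_{s+2}+|E|_{s+2}\le\rho$.
\end{lmm}

\begin{proof}
In either regime, $\cN(U)=\sum_jS_j(X,U)\partial_jU+q(X,U)$, with $S_j$ affine and $q$ polynomial in $U$. The matrices $S_j$ are symmetric. Indeed, their $W$--$W$ entries are $(W_k\delta_{ij}+W_j\delta_{ik}+W_i\delta_{jk})/2\sqrt h$, and both off-diagonal blocks come from the coefficient $\zeta/2\sqrt h$. Thus $Q=\sum_jS_j(X,U_*+E)\partial_jE+Q_0$ with $|Q_0|_m\le C_\rho|E|_m$. By \eqref{sym},
\begin{equation}\label{Q}
|Q|_{m-1}\le C_\rho|E|_m,\qquad |(Q,E)_m|\le C_\rho|E|_m^2 .
\end{equation}
In the present regime, $1-\e\cP\ge1$ is a self-adjoint Fourier multiplier and $\cL+\e\cD$ is a skew-adjoint one. Set $e_m^2=((1-\e\cP)E,E)_m$. The first estimate is the $H^m$ scalar product of \eqref{err} with $E$. The second is read off from \eqref{err}.
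\end{proof}

The proof uses only Fourier multipliers of $E$ and $\partial_tE$ as test functions. The lemma therefore also holds for the Fourier truncations of \eqref{err}. For $m=0$ it applies to any $E\in L^\infty_tH^{s+2}\cap W^{1,\infty}_tH^{s-1}$.

\subsection{The approximation theorem}

Following \cite{Ch}, let $U_\Sigma=(W_\Sigma,\eta_\Sigma)$ solve \eqref{model} with data $\big(c(1-\e K)V,\eta\big)|_{t=0}$, and set
\[
V_{app}=(1+\e K)(c^-_\Sigma W_\Sigma),\qquad \eta_{app}=\eta_\Sigma .
\]
Here $c^-=h^{-1/2}-\frac\e2h^{-3/2}\zeta$, and $c^-_\Sigma$ is the same expression with $\eta_\Sigma$ in place of $\eta$. The setting of \cite{Ch} is $t_\e=T_1/\e$.

\begin{thrm}\label{small}
Assume {\rm(H)} with $\beta=\e$, and let the system belong to $\Sigma$. There are $T,C>0$ such that, on $I=[0,\min(t_\e,T/\e)]$, the solution $U_\Sigma$ exists and is unique in $L^\infty(I;H^{s+2})\cap W^{1,\infty}(I;H^{s-1})$, and
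\begin{equation}\label{main}
|V-V_{app}|_{L^\infty([0,t];H^s)}+|\eta-\eta_{app}|_{L^\infty([0,t];H^s)}\le C\e^2(1+t),\qquad t\in I .
\end{equation}
\end{thrm}

\begin{proof}
We seek $U_\Sigma=\tU+E$, that is, we solve \eqref{err} with $U_*=\tU$. Exchanging $c$ and $1-\e K$ changes the data by $O_{s+3}(\e^2)$. Proposition \ref{cons} therefore gives
\begin{equation}\label{data}
|E(0)|_{s+3}+|R|_{s+2}\le C\e,\qquad |E(0)|_{s+1}+|R|_s\le C\e^2 .
\end{equation}
Project \eqref{err} and its data onto the frequencies $|\xi|\le k$. Since $1-\e\cP$ is coercive, the result is an ordinary differential equation in the space of $L^2$ functions with such frequencies. Let $E_k$ be its solution.

By \eqref{data}, Lemma \ref{energy} and Gronwall's lemma, there are $C_0,C_1$, independent of $k$ and $T$, such that
\[
e_{s+2}\le C_0e^{C_1T}\,\e\,(1+C_1t),\qquad e_s\le C_0e^{C_1T}\,\e^2(1+C_1t),
\]
as long as $|E_k|_{s+2}\le2C_0$ and $t\le\min(t_\e,T/(\e+\ell))$. Choose $T$ with $e^{C_1T}(1+C_1T)<2$. The first bound then keeps $|E_k|_{s+2}$ strictly below $2C_0$, so $E_k$ exists and obeys both bounds on the whole interval.

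The lemma also bounds $\partial_tE_k$ in $H^{s-1}$. Hence a subsequence converges in $C(I;H^{s+1}_{loc})$ to a solution of \eqref{err} with
\[
|E|_s+\e|E|_{s+2}\le C\e^2(1+t),\qquad |E|_{s+2}\le2C_0 .
\]
Uniqueness follows from the lemma with $m=0$ and $R=0$.

By Proposition \ref{cons}(ii), we now have
\[
|(1+\e K)W_\Sigma-cV|_s+|\eta_\Sigma-\eta|_s\le C\e^2(1+t).
\]
Since $U_\Sigma$ is bounded in $H^{s+2}$, we also have $V_{app}=c^-_\Sigma(1+\e K)W_\Sigma+O_s(\e^2)$ on $I$. Finally, $c^-c=1-\e^2\zeta^2/4h^2$ and $|c^-_\Sigma-c^-|_s\le C|\eta_\Sigma-\eta|_s$. Together these give \eqref{main}.
\end{proof}

\begin{rmrks}\label{rem2}
In \cite{Ch} the bound is $C\e^2t$, under an $H^{s+3}$ hypothesis. Neither can be kept. If $b=0$, $\eta(0)=0$ and $\theta<1$, then
\[
(V_{app}-V)|_{t=0}=-\tfrac{\e^2}4(1-\theta^2)^2\Delta^2V(0).
\]
This does not vanish, and it lies in $H^s$ only if $V(0)\in H^{s+4}$.

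For $t\ge1$, \eqref{main} is the printed bound. Our five derivatives are fewer than the argument of \cite{Ch} uses, since its expansion of $Z$ already takes $V\in H^{k+6}$ to obtain an error in $H^{k+1/2}$. We do not know whether four suffice.
\end{rmrks}

\section{The regime of strong topography variations}

\subsection{The systems}

Here $\beta=1$. For $\theta\in[0,1]$ and $\lambda_1,\lambda_2,\mu\in\R$, the operators of \cite{Ch} are
\begin{align*}
KW&=\nabla\big[\tfrac{\theta^2-1}2h^2\nabla\cdot W+(\theta-1)h\nabla h\cdot W\big],\\
P_1W&=\nabla\big[a_2h^2\nabla\cdot W+(1-\theta)(1-\lambda_2)h\nabla h\cdot W\big],\\
P_2\eta&=\nabla\cdot\big[a_4h^2\nabla\eta+(1-\mu)(\tfrac34\theta^2-\tfrac7{12})h\eta\nabla h\big],
\end{align*}
where now $a_2=\frac12(1-\lambda_1)(1-\theta^2)$ and $a_4=\frac12(1-\mu)(\theta^2-\frac13)$.

Put $g=\nabla\cdot(\sqrt hW)$ and $w=\nabla h\cdot W$. Using
\[
\nabla\cdot W=h^{-1/2}g-\frac w{2h},\qquad \nabla\cdot(W/\sqrt h)=h^{-1}g-h^{-3/2}w,
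\]
the formula for $\cD$ in \eqref{model} becomes
\begin{equation}\label{D}
2\cD U=\begin{pmatrix}
\nabla\big[b_1h^2\nabla\cdot(\sqrt h\nabla\eta)+2\lambda_2(1-\theta)h^{3/2}\nabla h\cdot\nabla\eta\big]\\[3pt]
\nabla\cdot\big[c_1h^2\nabla g+c_2hg\nabla h+c_3h^{3/2}\nabla w+c_4\sqrt h\,w\nabla h\big]
\end{pmatrix},
\end{equation}
with
\begin{gather*}
b_1=\lambda_1(1-\theta^2),\qquad c_1=\mu(\theta^2-\tfrac13),\qquad c_2=\mu(\tfrac32\theta^2-\tfrac76),\\
c_3=\tfrac56-\tfrac12(\theta-2)^2,\qquad c_4=-\tfrac12(\theta-2)^2 .
\end{gather*}
Thus \eqref{model} is the system $S_{\theta,\lambda_1,\lambda_2,\mu}$ of \cite{Ch}, corrected as explained in Remarks \ref{rem3}. We require only the partial symmetry of \cite{LSX}:
\begin{equation}\label{cond}
a_2>0,\quad a_4>0,\quad b_1=c_1;\qquad\text{if }d=2,\text{ also }\ \lambda_2=1,\quad c_3=-b_1/2 .
\end{equation}
These conditions hold, for instance, when $\theta=2-\sqrt{5/3}$, $\lambda_1=\mu=0$ and $\lambda_2=1$.

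\begin{lmm}\label{energy2}
Under \eqref{cond}, Lemma \ref{energy} holds for these systems when $\e$ is small enough.
\end{lmm}

\begin{proof}
Let $\Gamma(W,\eta)=(\nabla\eta,\nabla\cdot W)$, which is skew-adjoint on every $H^m$, and let $\mathsf a=\mathrm{diag}(a_4I_d,a_2)$. We claim that
\begin{gather*}
\cL=\sqrt h\,\Gamma+\mathsf l,\qquad \cP=\Gamma(h^2\mathsf a\Gamma+\mathsf p),\\
\cD=\Gamma\big(\tfrac{b_1}2h^{5/2}\Gamma^2+\mathsf q\Gamma+\mathsf r\big),
\end{gather*}
where $\mathsf l,\mathsf p,\mathsf q,\mathsf r$ are matrices in which every term contains a derivative of $h$. They therefore act on the relevant Sobolev spaces with norm at most $C\ell$, for $N$ large.

The only term of \eqref{D} that could fail to have this form is $(c_3+c_1/2)\nabla\cdot(h^{3/2}\nabla w)$. It vanishes if $d=2$. If $d=1$, then $\nabla w=h'\,\nabla\cdot W+h''W$, which has the required form. This proves the claim. For $d=2$ the matrix $\mathsf p$ acts only on $\eta$, so in both dimensions
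\[
|\mathsf pE|_m\le C\ell\,(|E|_{m-1}+|\Gamma E|_{m-1}).
\]

Define
\[
e_m^2=|E|_m^2+\e\,|h\sqrt{\mathsf a}\,\Lambda^m\Gamma E|_0^2\ \simeq\ |E|_m^2+\e|\Gamma E|_m^2 .
\]
Let $\dot e$ be the norm $e_{m-1}$ of $\dot E=\partial_tE$. Apply \eqref{com} to $h^2$, and apply \eqref{sym} to $E$ and to $\Gamma E$. This gives
\[
\Big|\big((1-\e\cP)\dot E,E\big)_m-\tfrac12\tfrac d{dt}e_m^2\Big|\le C\ell\,\dot e\,e_m,\qquad
\big|\big((\cL+\e\cD)E,E\big)_m\big|\le C\ell\,e_m^2 .
\]
In view of \eqref{Q}, it remains to prove $\dot e\le C_\rho(e_m+|R|_m)$.

Take the $H^{m-1}$ scalar product of \eqref{err} with $\dot E$. By \eqref{com},
\[
\big((1-\e\cP)\dot E,\dot E\big)_{m-1}\ge\dot e^2-C\e|\dot E|_{m-1}|\Gamma\dot E|_{m-1}\ge(1-C\sqrt\e)\,\dot e^2 .
\]
For small $\e$ this is at least $\dot e^2/2$. With $m=1$, the same inequality proves coercivity on $L^2$. The remaining terms satisfy
\begin{align*}
|(\cL E+\e Q+R,\dot E)_{m-1}|&\le C_\rho(e_m+|R|_m)\,\dot e,\\
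\e|(\cD E,\dot E)_{m-1}|&\le C\e\,(|E|_m+|\Gamma E|_m)\,|\Gamma\dot E|_{m-1}\le Ce_m\dot e .
\end{align*}
The bound on $\dot e$ follows. Again only Fourier multipliers of $E$ and $\dot E$ have been used as test functions.
\end{proof}

\subsection{The approximation theorem}

In this regime \cite{Ch} performs the two changes of unknown in the opposite order. So let $U_\Sigma$ solve \eqref{model} with data $(1-\e\cK)U(0)$, and set
\[
V_{app}=c^-_\Sigma(1+\e K)W_\Sigma,\qquad \eta_{app}=\eta_\Sigma .
\]

\begin{thrm}\label{strong}
Assume {\rm(H)} with $\beta=1$, and assume \eqref{cond}. There are $\e_0,T,C>0$ such that, for $\e<\e_0$, the conclusions of Theorem \ref{small} hold on $I=[0,\min(t_\e,T/(\e+\ell))]$.

In particular, if $t_\e=T_1$, the error is $O(\e^2)$ on an interval independent of $\e$. If $\ell=O(\e)$ and $t_\e=T_1/\e$, then \eqref{main} holds on an interval of length of order $1/\e$.
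\end{thrm}

\begin{proof}
Proposition \ref{cons} gives \eqref{data} directly. From that point on, the proof of Theorem \ref{small} was written for general $h$ and $\ell$, and it uses the system only through Lemma \ref{energy}. Lemma \ref{energy2} supplies that lemma here. The final exchange of $c^-_\Sigma$ and $1+\e K$ is now unnecessary.
\end{proof}

\begin{rmrks}\label{rem3}
The differences from the statement of \cite{Ch} are those of Remarks \ref{rem2} and the following.
\begin{itemize}
\item The sign of $c_4$ and the coefficient of $\eta\nabla\eta$ are misprinted in \cite{Ch}. Our values, derived above, agree with \cite{LSX}.
\item In the bracket defining $\cN$, both papers have $h^{-1}\big(\frac12(\nabla h\cdot W)W-|W|^2\nabla h\big)$ in place of $-|W|^2\nabla h/2h$. The two expressions coincide when $d=1$. When $d=2$, the printed one comes from treating $\sqrt h\,V$ as curl-free. By Proposition \ref{bouss}, it leaves in general a residual of order $\e|\nabla h|$.
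\item The theorem of \cite{Ch} concerns fully symmetric systems, but no choice of parameters produces one \cite{LSX}. Condition \eqref{cond} takes the place of this empty hypothesis. When $d=1$ it includes the quadruple computed numerically in \cite{Ch}. That quadruple has $c_3=+b_1/2$, so it is not symmetric, and we make no claim about it when $d=2$.
\end{itemize}
\end{rmrks}

\end{document}
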